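# Completely monotone decay of an unstable quantum system: The exact condition at small $Q$ value

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the decay of an unstable state near a threshold, where the exponential period is known to disappear. We show that this regime contains a sharp transition. In the threshold limit with any exponent $0<\alpha<1$, the survival probability is completely monotone, that is, a positive mixture of exponentials, if and only if there is no bound state and no resonance pole with a positive $Q$ value. Its decay rate then decreases strictly at all times. For s-wave decay we obtain the mixture in closed form and exclude an exponential period by explicit inequalities. The result follows from a model-independent criterion on the phase of the spectral function. We also show what remains of it at small finite coupling.

## I INTRODUCTION

The exponential law has been the standard description of an unstable state since Dirac [1] and Weisskopf and Wigner [2], although quantum mechanics allows it only as an approximation. The survival probability $P(t)$ starts quadratically, which leads to the quantum Zeno effect [3]. At late times the lower bound on the energy forbids exponential decay [4]. Ordinarily a long exponential period separates these two stages.

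Jittoh, Matsumoto, Sato, Sato and Takeda [5] pointed out that this period can be lost in small-$Q$-value s-wave decay (SQS decay). Let $z_p$ be the resonance pole, $E_{th}$ the threshold, and $Q=\Re z_p-E_{th}$. From the shape of the spectral function they proposed

$$|\Im z_p|/Q\ge 1 \tag{1}$$

as the necessary and sufficient condition. They also argued that the exponent of the threshold law $(E-E_{th})^\alpha$ must be smaller than 1. For double barriers, García-Calderón and Villavicencio [6] found a different boundary, $Q/(2|\Im z_p|)\approx0.3$.

Much is known about the amplitude in this regime. At a square-root threshold it is expressed by error functions [7], and Dinu, Jensen and Nenciu [8] proved this form with error bounds for operators of Schrödinger type in odd dimensions. The effects of virtual states, exceptional points and threshold cusps have also been studied [9,10]. Closest to the present work, García-Calderón and Romo [11] found purely nonexponential tunneling decay for a pole with $Q<0$.

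A criterion that compares the sizes of two terms depends on a choice of tolerance. The absence of a pole term needs no tolerance, but it does not fix the shape of $P(t)$, because the remaining integral has a complex weight and can interfere with itself. To our knowledge, no exact property of $P(t)$ has been shown to characterize the small-$Q$ regime.

In this paper we identify such a property. The function $P$ is *completely monotone* if $(-1)^nP^{(n)}(t)\ge0$ for all $n\ge0$ and $t>0$. By Bernstein's theorem [12] this is equivalent to

$$P(t)=\int_{[0,\infty)} e^{-yt}\,M(dy) \tag{2}$$

with a probability measure $M$. The decay rate $\Gamma(t)=-d\ln P/dt$ then obeys

$$\Gamma(t)=\langle y\rangle_t,\qquad \Gamma'(t)=-\left(\langle y^2\rangle_t-\langle y\rangle_t^2\right), \tag{3}$$

where the average is taken with $e^{-yt}M(dy)/P(t)$. Since pure exponential decay is impossible [4], $M$ is not a point mass for a decaying state. The rate therefore decreases strictly and has no plateau or oscillation. We prove that in the threshold limit this happens exactly when there is no bound state and no pole with $Q>0$.

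The plan is as follows. In Sec. II we solve an s-wave tunneling example in closed form. In Sec. III we derive a sufficient condition and a necessary condition for general spectral functions. In Sec. IV we show that the two meet for every threshold exponent $0<\alpha<1$. Section V discusses the consequences. We set $\hbar=1$ and $E_{th}=0$.

## II AN EXAMPLE OF COMPLETELY MONOTONE DECAY IN TUNNELING PHENOMENA

We take the thin-barrier version of the model of Ref. [5], in units where twice the mass and the width of the well equal 1. There is a hard wall at $x=-1$, a potential $-G_0$ for $-1<x<0$, and a barrier $G\delta(x)$. The initial state is $\sqrt2\sin\pi(x+1)$ inside the well. Matching the wave function at $x=0$ gives the spectral function

$$\rho_G(E)=\frac{2\pi\sqrt E}{(\pi^2-r^2)^2\,[(r\cot r+G)^2+E]},\qquad r=\sqrt{E+G_0}. \tag{4}$$

Let $r_G\in(\pi/2,\pi)$ solve $r\cot r=-G$, and put $g=2\pi^2/G^2$ and $\epsilon=r_G^2-G_0$. We let $G\to\infty$ with $\epsilon/g^2\ge0$ and $E/g^2$ fixed. Then $(\pi^2-r^2)^2\sim2\pi^2g$ and $r\cot r+G\sim(\epsilon-E)/g$. In the variable $E/g^2$, Eq. (4) thus tends to

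$$\rho(E)=\frac g\pi\,\frac{\sqrt E}{(E-\epsilon)^2+g^2E}=\frac g\pi\,\frac{\sqrt E}{(E-z_1)(E-z_2)} . \tag{5}$$

This function has unit integral (Sec. IV). By Scheffé's lemma the spectral measure converges in total variation, so $P(t)$ converges uniformly in time.

For $\epsilon>g^2/4$ the poles $z_{1,2}$ are complex conjugates, with

$$Q=\epsilon-g^2/2 .$$

For $0<\epsilon\le g^2/4$ they are real and negative, and describe virtual states.

Suppose $0<\epsilon<g^2/2$. No pole lies in $\Re E\ge0$, so we can turn the contour of the nondecay amplitude:

$$a(t)=\int_0^\infty\rho(E)e^{-iEt}dE=-i\int_0^\infty\rho(-ix)e^{-xt}dx . \tag{6}$$

Multiplying by the complex conjugate gives

$$P(t)=\int_0^\infty m(y)e^{-yt}dy,\qquad m(y)=\int_0^y\rho(-ix)\,\rho(i(y-x))\,dx . \tag{7}$$

The substitution $x\to y-x$ shows that $m$ is real. Its sign is not evident, since the phase of $\rho(-ix)$ changes by $\pi$ as $x$ runs over the half-line. In Appendix A we evaluate the integral and find

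$$m(y)=\frac{g^2y^2}{\pi\epsilon^4}\,\frac{h_1+h_2}{|w_1+w_2|^2\,|1+w_1\bar w_2|^2},\qquad w_j=\sqrt{1+\frac{iy}{z_j}},\quad h_j=\frac{2\Re w_j}{1+|w_j|^2}, \tag{8}$$

with $\Re w_j>0$. Hence $m>0$, and the decay is completely monotone. This includes the range $g^2/4<\epsilon<g^2/2$, where the poles are complex.

A mixture of exponentials could still be close to a single exponential. This does not happen here. In Appendix A we derive from Eq. (8) that

$$t\,\Gamma(t)\le5,\qquad \Gamma'(t)\le-\frac{\Gamma(t)^2}{63}\qquad\text{for all }t>0. \tag{9}$$

By continuity (Sec. IV) these bounds hold on the closed interval $0\le\epsilon\le g^2/2$. For any $t_1<t_2$ they give

$$\frac{P(t_2)}{P(t_1)}\ge\left(\frac{t_1}{t_2}\right)^5,\qquad \frac{\Gamma(t_2)}{\Gamma(t_1)}\le\left(\frac{P(t_2)}{P(t_1)}\right)^{1/63}.$$

Thus the rate falls by a fixed factor whenever $P$ does, for all parameters in the interval and at all times. We have not optimized the constants. The tail $P\propto t^{-3}$ shows that 5 and 63 cannot be replaced by numbers below 3.

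For comparison, consider the boundary $|\Im z_p|=Q$ of Eq. (1). In units $\epsilon=1$ it has $g=2\sin(\pi/8)$ and $z_p=e^{-i\pi/4}$. Turning the contour now adds a pole term of modulus $e^{-\tau/2}/\cos(\pi/8)$, where $\tau=2|\Im z_p|t$. The denominator of $\rho(-ix)$ has modulus $\sqrt{1+x^4}\ge1$, so

$$\frac{|\text{cut term}|}{|\text{pole term}|}\le\frac{2^{1/4}}{2\sqrt\pi}\,\tau^{-3/2}e^{\tau/2}<\frac13\qquad(2\le\tau\le4). \tag{10}$$

A system that satisfies Eq. (1) can therefore be dominated by its pole for two full lifetimes. Whether this counts as an exponential period depends on the tolerance. The boundary $Q=0$, by contrast, will turn out to be exact.

## III GENERAL DESCRIPTION FOR COMPLETELY MONOTONE DECAY

The closed form (8) is special to the square-root threshold. In this section we decide the sign of $m$ without evaluating it. No model for the Hamiltonian is assumed.

Let the spectral measure have a density $\rho(E)>0$ on $E>0$. Suppose that $\rho$ continues analytically, without zeros, to $\Re E\ge0$, $E\ne0$. Suppose also that, uniformly in this half-plane,

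$$\rho(E)\sim cE^{p}\ \ (E\to0),\qquad \rho(E)\sim c'E^{-q}\ \ (|E|\to\infty), \tag{11}$$

with $c,c'>0$, $p>-1$ and $q>1$. Equations (6) and (7) then hold.

We choose the branch of $\arg\rho$ that vanishes on the positive axis, and write $\varphi(y)=\arg\rho(iy)$ and $\varphi(0)=\pi p/2$. Our assumptions on this phase are

$$|\varphi(y)|<\pi\quad(y>0),\qquad -\frac{3\pi}2<\varphi(y_2)-\varphi(y_1)<\frac\pi2\quad(0\le y_1<y_2). \tag{12}$$

The function $\arg\rho$ is bounded and harmonic. By the maximum principle, the first inequality gives $|\arg\rho|<\pi$ throughout the first quadrant.

Fix $y>0$. On the half-strip $S=\{\Re E\ge0,\ -y/2\le\Im E\le0\}$ define

$$f(E)=\rho(E)\rho(E+iy),\qquad v(E)=-\Im\int_0^{\infty}f(E+x)\,dx . \tag{13}$$

Thus $v$ is the imaginary part of a primitive of $f$, and its derivative in the direction $e^{i\chi}$ is $\Im(fe^{i\chi})$. It is continuous on $S$ and vanishes at infinity.

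On the lower side of $S$ we have $E+iy=\bar E$, so $f=|\rho|^2$ and $v=0$ there. Integrating up the left side gives

$$v(0)=\Re\int_0^{y/2}\rho(-ix)\rho(i(y-x))\,dx=\tfrac12m(y). \tag{14}$$

Suppose that $m(y)\le0$. Then $v$ attains its minimum over $S$ at a point that is not on the lower side. We examine the four possible locations, in the spirit of the boundary criteria of geometric function theory [13].

1. *An interior point.* Here $f=0$, which is impossible because $\rho$ has no zeros.

2. *A point $E>0$ of the upper side.* The tangential derivative vanishes and the inward derivative is nonnegative, so $\Im f=0$ and $\Re f\le0$. Then $\rho(E+iy)$ is negative, which contradicts $|\arg\rho|<\pi$.

3. *A point $E=-ix$ of the left side, with $0<x<y/2$.* The same reasoning gives $\Re f=0$ and $\Im f\ge0$. Hence $\varphi(y-x)-\varphi(x)\equiv\pi/2\pmod{2\pi}$. Since $x<y-x$, Eq. (12) excludes this.

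4. *The corner $E=0$.* Near this point
$$v(E)-v(0)=\frac{c}{p+1}\,\Im\!\left[\rho(iy)E^{p+1}\right]+o(|E|^{p+1}).$$
A minimum requires $\sin[\varphi(y)+(p+1)\chi]\ge0$ for all $-\pi/2\le\chi\le0$. Since $|\varphi(y)|<\pi$, this forces $\varphi(y)\ge(p+1)\pi/2$. Then $\varphi(y)-\varphi(0)\ge\pi/2$, again contradicting Eq. (12).

Every location is excluded, and we have the first result of this section.

**Sufficient condition.** *If $\rho$ is analytic and free of zeros in $\Re E\ge0$, $E\neq0$, and satisfies Eqs. (11) and (12), then $m(y)>0$ for all $y>0$. In particular, $P(t)$ is completely monotone.*

We turn to the converse. Let $\rho$ be meromorphic in $\Re E>0$, with finitely many poles, none of them real, and with the behavior (11). The function $P(t)$ is the Fourier transform of the distribution of the difference of two independent energy measurements [14]. Without bound states, the density of this distribution at $\omega>0$ is

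$$C(\omega)=\int_0^\infty\rho(E)\rho(E+\omega)\,dE . \tag{15}$$

If Eq. (2) holds, the same density equals $\pi^{-1}\int y\,(y^2+\omega^2)^{-1}M(dy)$, which is analytic in the whole half-plane $\Re\omega>0$. The integral (15) is analytic in this half-plane except on the horizontal segments that run to the left from the poles of $\rho$. The complement of these segments is connected, so the two functions agree there. The integral can therefore have no jump across a segment.

Suppose that a pole $z$ exists. Take the rightmost one on its horizontal line, with principal part $\sum_{k\ge1}c_k(E-z)^{-k}$. For small $E'>0$, the residue theorem gives the jump of Eq. (15) at $\omega=z-E'$ as

$$\pm2\pi i\sum_{k\ge1}\frac{c_k}{(k-1)!}\,\rho^{(k-1)}(E').$$

If this vanished for all small $E'$, then $\rho$ would solve a nontrivial linear differential equation with constant coefficients. It would be entire, which is a contradiction.

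Suppose next that there is also a bound state of weight $Z>0$ at the energy $-E_b<0$. It adds $Z\rho(\omega-E_b)$ to the density for $\omega>E_b$, and nothing for $0<\omega<E_b$. Since $C$ is real analytic for $\omega>0$, the sum is not. This again contradicts Eq. (2), and we have the second result.

**Necessary condition.** *For such a spectral measure, $P(t)$ can be completely monotone only if the bound state is absent and $\rho$ has no pole with a positive real part.*

## IV THE CONDITION FOR THE COMPLETELY MONOTONE DECAY LAW

We now apply these conditions to a level $E_0$ coupled to a continuum with coupling density $\sigma(E)$. As in Ref. [5], $\langle0|(H-z)^{-1}|0\rangle=1/D(z)$, where

$$D(z)=\epsilon-z-z\int_0^\infty\frac{\sigma(E)\,dE}{E(E-z)},\qquad \epsilon=E_0-\int_0^\infty\frac{\sigma(E)}E\,dE . \tag{16}$$

For weak coupling and small $\epsilon$, only the threshold law $\sigma(E)\sim(g/\pi)\sin(\pi\alpha)E^\alpha$ matters. For $0<\alpha<1$ it gives the threshold limit

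$$D(z)=\epsilon-z+g(-z)^\alpha,\qquad g>0. \tag{17}$$

We treat this limit exactly here, and return to finite coupling in Appendix B.

The function $1/D$ maps the upper half-plane into itself and behaves as $-1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure. Since $1/D$ depends continuously on $\epsilon$ and $\alpha$, so does this measure in the weak topology, and so does $P(t)$.

The measure has one bound state if $\epsilon<0$ and none if $\epsilon\ge0$. The rest of it has the density

$$\rho(E)=\frac{g\sin\pi\alpha}{\pi}\,\frac{E^\alpha}{D_+(E)D_-(E)},\qquad D_\pm(E)=\epsilon-E+ge^{\pm i\pi\alpha}E^\alpha . \tag{18}$$

For $\alpha=1/2$ this is Eq. (5). The resonance poles are the zeros of $D_-$ in the lower half-plane, and their conjugates are the zeros of $D_+$. Equation (11) holds with $q=2-\alpha$, and with $p=\alpha$ for $\epsilon\ne0$ or $p=-\alpha$ for $\epsilon=0$.

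Put $B=\pi\alpha/2$, and define $\epsilon_c\ge0$ for $\alpha\ge1/3$ by

$$\epsilon_c^{\,1-\alpha}=\begin{cases}g\,(\sin3B)^\alpha\,(-\cos3B)^{1-\alpha},&1/3\le\alpha\le2/3,\\ 0,&2/3<\alpha<1.\end{cases} \tag{19}$$

We first locate the poles. With $\psi=\alpha(\pi+\theta)<\pi$, the point $z_p=Re^{-i\theta}$ is a zero of $D_-$ when

$$R^{1-\alpha}=g\,\frac{\sin\psi}{\sin\theta},\qquad \epsilon=R\,\frac{\sin(\psi-\theta)}{\sin\psi}. \tag{20}$$

As $\theta\to0$ we have $\epsilon\to+\infty$. As $\theta$ increases there are three cases.

- For $\alpha<1/3$, $\epsilon$ reaches 0 at $\theta=\pi\alpha/(1-\alpha)<\pi/2$.
- For $1/3\le\alpha<2/3$, $\epsilon\to\epsilon_c$ as $\theta\to\pi/2$.
- For $\alpha\ge2/3$, $\epsilon\to0$ as $\theta\to\pi(1-\alpha)/\alpha\le\pi/2$.

By continuity, a pole with $Q>0$ exists whenever $\alpha<1/3$ and $\epsilon\ge0$, and whenever $\alpha\ge1/3$ and $\epsilon>\epsilon_c$. In these cases, and for $\epsilon<0$, the necessary condition of Sec. III shows that $P$ is not completely monotone.

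We next verify the sufficient condition in the two cases

- (a) $1/3<\alpha<2/3$ and $0<\epsilon<\epsilon_c$;
- (b) $1/3<\alpha<1$ and $\epsilon=0$.

In both cases $\cos3B<0$. On the imaginary axis, with $\gamma=gy^\alpha$,

$$D_-(iy)=\epsilon-iy+\gamma e^{-iB},\qquad D_+(iy)=\epsilon-iy+\gamma e^{3iB}. \tag{21}$$

Write $\theta_-=-\arg D_-(iy)$ and $\theta_+=\arg D_+(iy)$. We need three facts about these angles.

*The angle $\theta_-$ increases and lies in $(0,\pi/2)$.* This follows from

$$\tan\theta_-=\frac{y/\gamma+\sin B}{\epsilon/\gamma+\cos B}.$$

Moreover $\Im D_-<0$ in the closed first quadrant away from the origin, so $D_-$ has no zero there.

*The angle $\theta_+$ increases and lies in $(0,3\pi/2)$.* Direct calculation gives

$$\Im\left[\overline{D_+}\;y\,\frac{d}{dy}D_+(iy)\right]=\alpha\gamma\,\epsilon\sin3B+(1-\alpha)\,\gamma\,y\,|\cos3B|-\epsilon y . \tag{22}$$

In case (b) this is positive. In case (a) the weighted arithmetic–geometric mean inequality bounds it below by

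$$\gamma\,(\epsilon\sin3B)^\alpha\,(y|\cos3B|)^{1-\alpha}-\epsilon y=y\,\epsilon^\alpha\left(\epsilon_c^{1-\alpha}-\epsilon^{1-\alpha}\right)>0 .$$

So $D_+(iy)\ne0$ and $\theta_+$ increases strictly.

In case (a), $\theta_+$ starts at 0. The curve $D_+(iy)$ meets the real axis at only one $y>0$, where $D_+=\epsilon-\epsilon_c<0$, and its final direction is $-i$. Thus $\theta_+\to3\pi/2$. In case (b), $D_+(iy)$ is a positive combination of $e^{3iB}$ and $-i$, and $\theta_+$ runs from $3B$ to $3\pi/2$.

On the positive real axis $\arg D_+\in(0,\pi)$. Continuing this branch along a small arc and along a large arc gives exactly the initial and final values of $\theta_+$ just found. By the argument principle, $D_+$ has no zero in the first quadrant. By conjugation symmetry, $\rho$ is then analytic and free of zeros in $\Re E\ge0$, $E\neq0$, and

$$\varphi(y)=B+\theta_-(y)-\theta_+(y).$$

On any interval $\theta_-$ rises by less than $\pi/2$ and $\theta_+$ by less than $3\pi/2$. This proves the second inequality of Eq. (12). Also $\varphi<B+\pi/2<\pi$.

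*The phase satisfies $\varphi>-\pi$.* This is immediate if $\theta_+\le\pi+B$. Otherwise $\pi+B<\theta_+<3\pi/2$, so both $\Re D_+$ and $\Im(e^{-iB}D_+)$ are negative. Equation (21) gives the identity

$$\cos B\;\Re\!\left(e^{-iB}D_-\right)=\Re D_++\sin B\;\Im\!\left(e^{-iB}D_+\right). \tag{23}$$

Its left side is therefore negative, which means $B+\theta_->\pi/2$. Hence $\varphi>\pi/2-3\pi/2=-\pi$.

All of Eq. (12) holds, so $P$ is completely monotone in cases (a) and (b). Complete monotonicity is preserved by pointwise limits, and the derivatives converge as well [12]. This covers the remaining points, namely $\epsilon=\epsilon_c>0$ and $(\alpha,\epsilon)=(1/3,0)$. We arrive at the main result of the paper.

**The exact condition.** *For the threshold law (17) with $0<\alpha<1$, the following three statements are equivalent.*

1. *The survival probability is completely monotone.*
2. *There is no bound state, and no resonance pole has $Q>0$.*
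3. *The parameters satisfy*

$$\alpha\ge\tfrac13\quad\text{and}\quad0\le\epsilon\le\epsilon_c . \tag{24}$$

*When they hold, the decay rate $\Gamma(t)$ decreases strictly for all $t>0$.*

For the s-wave, $\epsilon_c=g^2/2$, in agreement with Sec. II.

## V DISCUSSION AND SUMMARY

We first ask which systems show this decay. Equation (24) allows an interval of level positions only when $1/3<\alpha<2/3$. For $\alpha=1/3$ and for $2/3\le\alpha<1$ it allows the single point $\epsilon=0$. For $\alpha<1/3$ it allows none. This refines the requirement $\alpha<1$ of Ref. [5]. The s-wave value $\alpha=1/2$ lies at the center of the interval.

For the s-wave the condition can be read from scattering data. The matrix $S=D_+/D_-$ gives $k\cot\delta=(\epsilon-k^2)/g$. The scattering length is thus $a_s=-g/\epsilon$ and the effective range is $r_e=-2/g$. Equation (24) becomes

$$-\infty\le a_s\le r_e<0 .$$

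Equivalently, there is no bound state, and the elastic cross section $4\pi g^2/[(E-\epsilon)^2+g^2E]$ has no peak above the threshold. In the model of Sec. II this range is reached by tuning the depth of the well.

Complete monotonicity also determines the effect of measurement. Since $\Gamma$ decreases strictly, $P(t_1)P(t_2)<P(t_1+t_2)$ for all $t_1,t_2>0$. In the threshold limit, every sequence of intermediate ideal measurements therefore accelerates the decay.

A real system has a quadratic initial stage, which shrinks to $t=0$ in the threshold limit. Appendix B treats weak but finite coupling with an analytic coupling density and $0<\epsilon<\epsilon_c$. It shows that $P$, $\Gamma$ and $\Gamma'$ approach their limits with a *relative* error that is uniform from any fixed scaled time up to $t=\infty$. The rate of the real system therefore decreases strictly over this whole range.

The case $\epsilon=0$ has a consequence for special functions. With $g=1$ and $\nu=1-\alpha$ we have $1/D(-x)=x^{\nu-1}/(x^\nu+1)$, so $a(t)=E_\nu(-(it)^\nu)$ is a Mittag-Leffler function. Thus, for $0<\nu<1$, the function $|E_\nu(-(it)^\nu)|^2$ is completely monotone exactly when $\nu\le2/3$. This is a counterpart of Pollard's theorem for a real argument [15]. We claim no novelty for $\nu=1/2$, which concerns the sum of squares of the auxiliary Fresnel functions.

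To summarize, the small-$Q$ regime has an exact boundary at $Q=0$. When no bound state is present, the decay is a positive mixture of exponentials for $Q\le0$ and is not for $Q>0$. For the s-wave the mixture is given by Eq. (8), and Eq. (9) excludes an exponential period.

We do not claim that an exponential period is visible as soon as $Q>0$. Its quality depends on a tolerance, and this is the question addressed by estimates such as Eq. (1) and that of Ref. [6]. Two problems remain open: the best constants in Eq. (9), and the largest $Q$ for which $\Gamma(t)$ alone is still monotone.

## APPENDIX A

In this appendix we derive Eqs. (8) and (9) for $0<\epsilon<g^2/2$.

Put $s_j=-iz_j$. The set $\{z_1,z_2\}$ is invariant under conjugation, so Eq. (7) reads

$$m(y)=\frac{g^2}{\pi^2}\int_0^y\frac{\sqrt{x(y-x)}\;dx}{\prod_{j=1}^2(x+s_j)(y-x+\bar s_j)} .$$

Let $x=y(1-\xi)/2$ and $u_j=(w_j-1)/(w_j+1)$, where $w_j^2=1+y/s_j$. Then $|u_j|<1$, and

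$$x+s_j=\frac{y}{4u_j}(1-2u_j\xi+u_j^2),\qquad y-x+\bar s_j=\frac y{4\bar u_j}(1+2\bar u_j\xi+\bar u_j^2).$$

We use the $q=0$ case of the Askey–Wilson integral [16]. For complex $c_j$ with $|c_j|<1$,

$$\int_{-1}^1\frac{\sqrt{1-\xi^2}\,d\xi}{\prod_{j=1}^4(1-2c_j\xi+c_j^2)}=\frac\pi2\,\frac{1-c_1c_2c_3c_4}{\prod_{j<k}(1-c_jc_k)} .$$

With the parameters $u_1,u_2,-\bar u_1,-\bar u_2$ it gives

$$m(y)=\frac{32g^2}{\pi y^2}\,\frac{|u_1u_2|^2\,(1-|u_1u_2|^2)}{(1+|u_1|^2)(1+|u_2|^2)\,|1-u_1u_2|^2\,|1+u_1\bar u_2|^2}.$$

Write $n_j=|1+w_j|^2$. Since $|s_1s_2|=\epsilon^2$, we have

$$|u_1u_2|=\frac{y^2}{\epsilon^2n_1n_2},\qquad \frac{1-|u_1u_2|^2}{(1+|u_1|^2)(1+|u_2|^2)}=\frac{h_1+h_2}2,$$

$$|1-u_1u_2|^2=\frac{4|w_1+w_2|^2}{n_1n_2},\qquad |1+u_1\bar u_2|^2=\frac{4|1+w_1\bar w_2|^2}{n_1n_2}.$$

Substitution yields Eq. (8).

We next show that $n(y)=m(y)/y^2$ satisfies

$$n(y_2)\le8\,n(y_1)\qquad(0<y_1<y_2). \tag{A1}$$

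For the numerator of Eq. (8), note that

$$1-h_j^2=\left(|s_j|/y+|1+s_j/y|\right)^{-2}.$$

By the triangle inequality the bracket does not increase with $y$. Hence $h_j$ does not increase.

For the denominator $K=|w_1+w_2|^2|1+w_1\bar w_2|^2$, note that $\Re z_j<0$ places both $w_j$ in the fourth quadrant. Hence $\Re(w_1\bar w_2)\ge0$, and

$$K_0\le K\le4K_0,\qquad K_0=(|w_1|^2+|w_2|^2)(1+J),\qquad J=|w_1w_2|^2 .$$

The sum $|w_1|^2+|w_2|^2=\sum_j|1+iy/z_j|$ is even and convex in $y$, so it does not decrease for $y>0$. The function

$$J^2=(1-y^2/\epsilon^2)^2+y^2(z_1+z_2)^2/\epsilon^4$$

is convex in $y^2$ and equals 1 at $y=0$. Therefore $J(y_1)\le\max\{1,J(y_2)\}$, and $K_0(y_1)\le2K_0(y_2)$. This gives $K(y_1)\le8K(y_2)$ and proves Eq. (A1).

Property (A1) is preserved if we rescale $y$ or multiply $n$ by $e^{-yt}$. For any positive $n$ with this property, and any function $T$ that is nonnegative on $(0,\ell)$,

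$$\int_0^\infty Tx^2n\,dx\ge\Big(\inf_{(0,\ell)}n\Big)\left[\int_0^\ell Tx^2dx-8\int_\ell^\infty\max(-T,0)\,x^2dx\right]. \tag{A2}$$

The infimum is at least $n(\ell)/8>0$.

First take $x=yt$, $T=(5-x)e^{-x}$ and $\ell=5$. The bracket equals $4-357e^{-5}>0$. Hence $t\langle y\rangle_t<5$.

Next absorb $e^{-yt}$ into $n$, and put $x=y/L$ with $L=\langle y^2\rangle_t/\langle y\rangle_t$. Take $T=(1-x)^2-d^2$ and $\ell=1-d$, with $d=1/8$. The bracket equals

$$\frac{(1-d)^4(1+4d)}{30}-8\left(\frac{4d^3}3+\frac{4d^5}{15}\right)>0.029-0.021>0 .$$

Hence $1-\langle y\rangle_t^2/\langle y^2\rangle_t>1/64$. By Eq. (3), these two inequalities give Eq. (9).

## APPENDIX B

In this appendix we return to finite coupling. Let $\sigma=\lambda^2\sigma_1$, where $\sigma_1$ is positive for $E>0$ and analytic in a sector around the positive axis. Assume that, uniformly in this sector,

$$\sigma_1(E)\sim\frac{\sin\pi\alpha}{\pi}E^\alpha\quad(E\to0),\qquad \sigma_1(E)=O(|E|^{-\eta})\quad(|E|\to\infty),$$

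for some $\eta>0$. We measure energies in units of $\mu=\lambda^{2/(1-\alpha)}$ and times in units of $1/\mu$, and keep the scaled $\epsilon>0$ fixed. Equation (16) then holds with the density $\sigma_\lambda(E)=\mu^{-\alpha}\sigma_1(\mu E)$. Its limit is Eq. (17) with $g=1$.

In the sector we have $|\sigma_\lambda(E)|\le C|E|^\alpha$. Also $\sigma_\lambda(E)/E^\alpha\to\sin(\pi\alpha)/\pi$ uniformly on bounded sets as $\lambda\to0$.

Choose $\theta_0>0$ so small that the sector contains $|\arg E|\le2\theta_0$, and that $|D_\pm(z)|\ge c(1+|z|)$ for $|\arg z|\le\theta_0$. This is possible because $D_\pm$ have no zero on $[0,\infty)$.

The continuations $D_{\lambda,\pm}$ of Eq. (16) to $|\arg z|\le\theta_0$ are obtained by turning the path of integration to $\arg E=\pm2\theta_0$. On these paths $|E-z|\ge c(|E|+|z|)$. By dominated convergence, $|z|^{-\alpha}|D_{\lambda,\pm}-D_\pm|$ is uniformly bounded and tends to zero uniformly on bounded sets. Since $\alpha<1$, it follows that $D_{\lambda,\pm}/D_\pm\to1$ uniformly in $|\arg z|\le\theta_0$.

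For small $\lambda$, therefore, $D_\lambda$ does not vanish on $[0,\infty)$. It is positive on the negative axis. The spectral measure is thus given by the density $\rho_\lambda=\sigma_\lambda/(D_{\lambda,+}D_{\lambda,-})$. In $|\arg z|\le\theta_0$ this density satisfies

$$|\rho_\lambda(z)|\le\frac{C|z|^\alpha}{(1+|z|)^2},\qquad|\rho_\lambda(z)-\rho(z)|\le\delta_\lambda|z|^\alpha,\qquad\delta_\lambda\to0 .$$

Hence $\rho_\lambda\to\rho$ in $L^1$, and $P_\lambda\to P$ uniformly for $t\ge0$.

Turning the Fourier integral to $\arg E=-\theta_0$ gives, for each $n$,

$$|a^{(n)}(t)|\le C_nt^{-n-\alpha-1},\qquad|a_\lambda^{(n)}(t)-a^{(n)}(t)|\le C_n\delta_\lambda\,t^{-n-\alpha-1}.$$

Consequently,

$$|P^{(n)}(t)|\le C_n'\,t^{-n-2\alpha-2},\qquad |P_\lambda^{(n)}(t)-P^{(n)}(t)|\le C_n'\,\delta_\lambda\,t^{-n-2\alpha-2}. \tag{B1}$$

Now let $0<\epsilon<\epsilon_c$. By Sec. IV, $m$ is positive. By Eq. (7), $m(y)\sim\text{const}\cdot y^{2\alpha+1}$ as $y\to0$. For any fixed $t_0>0$ and all $t\ge t_0$ we therefore have

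$$(-1)^nP^{(n)}(t)\ge c_n\,t^{-n-2\alpha-2},$$

$$PP''-P'^2=\tfrac12\iint(y-y')^2\,m(y)m(y')\,e^{-(y+y')t}\,dy\,dy'\ge c\,t^{-4\alpha-6},$$

with positive constants. Comparison with Eq. (B1) shows that, as $\lambda\to0$,

$$\frac{P_\lambda^{(n)}(t)}{P^{(n)}(t)}\to1,\qquad\frac{\Gamma_\lambda(t)}{\Gamma(t)}\to1,\qquad\frac{\Gamma_\lambda'(t)}{\Gamma'(t)}\to1\qquad\text{uniformly for }t_0\le t<\infty .$$

For sufficiently weak coupling, the decay rate thus decreases strictly for all $t\ge t_0$. For the s-wave, the bounds (9) hold there up to factors $1+o(1)$.

## References

[1] P. A. M. Dirac, Proc. R. Soc. London A **114**, 243 (1927).

[2] V. Weisskopf and E. Wigner, Z. Phys. **63**, 54 (1930).

[3] B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

[4] L. A. Khalfin, Sov. Phys. JETP **6**, 1053 (1958).

[5] T. Jittoh, S. Matsumoto, J. Sato, Y. Sato and K. Takeda, Phys. Rev. A **71**, 012109 (2005); arXiv:quant-ph/0408149.

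[6] G. García-Calderón and J. Villavicencio, Phys. Rev. A **73**, 062115 (2006).

[7] A. G. Kofman, G. Kurizki and B. Sherman, J. Mod. Opt. **41**, 353 (1994); S. John and T. Quang, Phys. Rev. A **50**, 1764 (1994).

[8] V. Dinu, A. Jensen and G. Nenciu, J. Math. Phys. **50**, 013516 (2009); Rev. Math. Phys. **23**, 83 (2011).

[9] S. Garmon, T. Petrosky, L. Simine and D. Segal, Fortschr. Phys. **61**, 261 (2013); S. Garmon and G. Ordonez, arXiv:1609.07718.

[10] W. A. Yamada, O. Morimatsu, T. Sato and K. Yazaki, arXiv:2305.11695.

[11] G. García-Calderón and R. Romo, EPL **139**, 60001 (2022).

[12] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012), Chap. 1.

[13] W. Kaplan, Michigan Math. J. **1**, 169 (1952).

[14] D. F. Ramírez Jiménez and N. G. Kelkar, arXiv:2108.10957.

[15] H. Pollard, Bull. Amer. Math. Soc. **54**, 1115 (1948).

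[16] R. Askey and J. Wilson, Mem. Amer. Math. Soc. **54**, No. 319 (1985).
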